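# Load fluctuations in a granular silo: exact scaling and Gaussian limit up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the mean load $W$ on a layer of the $q$-model in a silo of width $L$ with absorbing walls. The horizontal dimension $d$, the convex cross-section and the exchangeable distribution of fractions are arbitrary, and the distribution may depend on $L$. For a fixed noncritical distribution we prove the law $\Delta W\sim L^{(4-d)/2}$ and compute its amplitude. Near the critical distribution this law fails. At the critical point $\Delta W$ is of order $L^2$, $L^2/\sqrt{\ln L}$ and $L^{3-d/2}$ for $d=1$, $d=2$ and $d\ge3$. For $d\ge2$ we obtain the exact crossover function. When the disorder is bounded away from zero, the load is asymptotically Gaussian if and only if it is self-averaging. We give an error bound that is uniform in the distribution of fractions, and we prove Gaussian decay for all deviations between the standard deviation and the mean.

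## I. INTRODUCTION

A silo filled twice with the same grains does not put the same load on its base. The simplest description of this randomness is the $q$-model [1,2], in which every grain divides its load at random among the grains below it. The model has a critical point, at which each grain leans on a single neighbor. Claudin *et al.* [3] studied a continuum version with multiplicative noise. Peralta-Fabi *et al.* [4] added absorbing walls and found that the average weight saturates at order $L^2$.

Vázquez, Marín-Antuña and Sotolongo-Costa [5] proposed that the fluctuations grow as $L^\zeta$ with $\zeta=(4-d)/2$. They replaced the true noise by an additive Gaussian noise, assumed to be strongly correlated in depth. They tested the exponent numerically on the mean load of a layer, for $d=1$ and uniform fractions. For the same case, Barros *et al.* [6] proved that the local weights have a gamma limit and that covariances between different grains are $O(L^3)$. This implies the upper bound $\Delta W^2=O(L^3)$.

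More is known without walls. Two-point functions have been computed exactly [7], including their scaling near the critical point [8]. For a fixed law of the disorder, Gaussian fluctuation fields have been obtained for the equivalent problem of transport in a space-time random medium [9–11]. At the critical point the model is dual to the voter model, whose density fluctuations are Gaussian for $d\ge3$ [12]. For $d=1$ the near-critical model converges to a flow of sticky Brownian motions [13,14]. These works do not give the amplitude or the distribution of the load in a silo.

Here we treat the discrete silo without approximation. Let $\theta\in(0,1]$ be the normalized variance of the fractions, so that $\theta=1$ is the critical point. We prove that

$$\Delta W^2\asymp\frac{\theta L^{4-d}}{1-\theta+\theta g_L/L^2},\qquad g_L\asymp\begin{cases}L,&d=1,\\ \ln L,&d=2,\\ 1,&d\ge3,\end{cases}\tag{1}$$

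with constants independent of the distribution of fractions. We find the exact amplitude as a function of depth in every regime except $d=1$ with $1-\theta=O(1/L)$, where the load does not self-average. For $\theta$ bounded away from zero, we show that the distance to the Gaussian law is at most of order $\Delta W/\langle W\rangle$, up to a logarithm of that ratio.

The proof uses two familiar tools: the description of second moments by pairs of random walks [6,15], and duality with the random average process [15]. The new ingredients are a coarse-grained equation for the second moment that holds up to the critical point, and a bound on sums of covariances that controls the whole distribution.

Section II contains the derivation and the precise statements, Results 1 and 2. Section III works out special cases and compares them with earlier work. Section IV concludes.

## II. THE MODEL

### A. Discrete model

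Each layer is a copy of a lattice $\mathbb L\subset\mathbb R^d$. A grain at $x$ rests on the grains at $x+e_1,\dots,x+e_N$ in the next layer. The vectors $e_i\in\mathbb L$ are distinct, sum to zero and span $\mathbb R^d$. We choose linear coordinates in which $N^{-1}\sum_ie_ie_i^{T}$ is the identity. If the grains split into classes that never exchange weight, as they do for steps $\pm1$, we keep all classes, as in [6].

The cross-section is $\Lambda=L\Omega\cap\mathbb L$, where $\Omega$ is bounded, open and convex and $L$ is a large integer. On $\mathcal D=\{0,1,2,\dots\}\times\Lambda$ the weights obey

$$w_t(x)=1+\sum_iq_{t-1,i}(x-e_i)\,w_{t-1}(x-e_i).\tag{2}$$

All functions on $\mathcal D$, including $w$, are extended by zero outside it.

The probability vectors $q_t(x)=(q_{t,i}(x))_{i\le N}$ are independent and identically distributed, with exchangeable components. Hence $\langle q_i\rangle=1/N$ and

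$$\langle q_iq_j\rangle=\frac{1-\theta}{N^2}+\frac\theta N\,\mathbf 1_{i=j}\tag{3}$$

for some $\theta\in[0,1]$. The uniform distribution has $\theta=1/(N+1)$. We exclude the deterministic case $\theta=0$.

For a continuous function $f\not\equiv0$ on $\bar\Omega$ with $|f|\le1$, we study

$$W_f(t)=\frac1{|\Lambda|}\sum_{x\in\Lambda}f(x/L)\,w_t(x).\tag{4}$$

The mean load is $W=W_1$, and $\Delta W_f$ is the standard deviation of $W_f$.

Let $X_n,Y_n$ be independent walks that climb one layer per step, going from $(t,x)$ to $(t-1,x-e_i)$ with probability $1/N$. They continue after leaving $\mathcal D$. Write $\tau$ for the exit time of $X$ from $\mathcal D$, $\hat\tau$ for the first exit time of either walk, and $\sigma$ for the first $n\ge1$ with $X_n=Y_n$. Averages over the walks are denoted by $E$.

For a common starting point, set $g_L=\sum_{n=0}^{L^2}\Pr(X_n=Y_n)$. Classical estimates for the difference walk [17] give the orders of $g_L$ in (1), and

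$$\begin{aligned}&\Pr(\sigma>n)\asymp n^{-1/2},\quad 1/\ln n,\quad 1&&(d=1,\ d=2,\ d\ge3),\\&g_L\Pr(\sigma>\varepsilon L^2)\to1&&(d\ge2,\text{ any fixed }\varepsilon>0).\end{aligned}\tag{5}$$

The two parameters that govern the problem are

$$\delta=1-\theta+\frac{\theta g_L}{L^2},\qquad a=\frac{\theta g_L}{L^2\delta}\in(0,1].\tag{6}$$

Positive constants $c,C$ never depend on $L$, on $t$ or on the distribution of fractions. The sign $\asymp$ means that a ratio lies between two such constants.

### B. Average weight and second moment

Let $P\varphi(t,x)=N^{-1}\sum_i\varphi(t-1,x-e_i)$. If an operator $Q$ is positive and, like $P$, involves only smaller depths, then $(1-Q)^{-1}=\sum_nQ^n$ is a finite sum at each point and is positive. We call this the comparison principle.

The average weight $m=\langle w\rangle$ solves $(1-P)m=1$, so $m=E\tau$. Enclose $L\Omega$ in a slab of width $O(L)$ bounded by the supporting hyperplane nearest to $x$. Comparison with a parabola across the slab, together with the trivial bound $\tau\le t+1$, gives

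$$m(t,x)\le\min\{t+1,\ CL[1+\operatorname{dist}(x,\partial(L\Omega))]\}\le CL^2.\tag{7}$$

Put $\bar m=m/L^2$ and $\|(t,x)\|=|t|/L^2+|x|/L$. We call a function *regular* if its extension by zero is bounded and Lipschitz for this norm, with uniform constants.

The function $\bar m$ is regular. Indeed, for a space-time shift $k$, the difference $\bar m(z+k)-\bar m(z)$ is $P$-harmonic where both points lie in $\mathcal D$. Elsewhere its modulus is at most $C\|k\|$, by (7). The comparison principle extends this bound to all $z$. It follows that

$$\mu:=(1-P)m^2=2m-1-[Pm^2-(Pm)^2]\quad\text{satisfies}\quad|\mu|\le CL^2.\tag{8}$$

Now let $m_2=\langle w^2\rangle$, and let $K_t(x,y)$ be the covariance of $w_t(x)$ and $w_t(y)$. Equations (2) and (3) give

$$K=(P\otimes P)K+\theta\operatorname{diag}(Pm_2)-\theta(P\otimes P)\operatorname{diag}(m_2).$$

Thus $R=\theta\operatorname{diag}(m_2)-K$ satisfies

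$$R=(P\otimes P)R+\theta\operatorname{diag}[(1-P)m_2],\tag{9}$$

and its diagonal is $r=m^2-(1-\theta)m_2$. Iterating (9) until the two walks meet, we get

$$K_t(x,y)=-E_{(t,x),(t,y)}[r(X_\sigma);\,\sigma<\hat\tau],\qquad x\ne y.\tag{10}$$

On the diagonal the same iteration gives $r=Tr+\theta(1-P)m_2$, where

$$T\varphi(z)=E_{z,z}[\varphi(X_\sigma);\,\sigma<\hat\tau].$$

With $H=(1-\theta)(1-T)+\theta(1-P)$, this is equivalent to either of the closed equations

$$Hm_2=(1-T)m^2,\qquad Hr=\theta\mu.\tag{11}$$

The comparison principle applies to $H$. We use it to bound $m_2$ from both sides.

Let $\ell(z)=E_{z,z}[\sigma\wedge\tau]$. By the Markov property, (5) and (7),

$$\ell\le E[\sigma\wedge L^2]+CL^2\Pr(\sigma>L^2)\le CL^2/g_L.\tag{12}$$

Optional stopping, applied to $m(X_n)$ and to $m(X_n)m(Y_n)$, gives

$$(1-T)m\ge\ell,\qquad(1-T)m^2=E\sum_{n<\sigma\wedge\hat\tau}[m(X_n)+m(Y_n)-1].\tag{13}$$

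So $0\le Hm_2\le CL^2\ell$, whereas $Hm\ge(1-\theta)\ell+\theta\ge c\delta\ell$ by (12). Therefore

$$m_2\le CL^2m/\delta.\tag{14}$$

For the lower bound we rescale. Set $u_L=\delta m_2/L^4$, $A=g_L(1-T)$ and $B=L^2(1-P)$. Then $g_LH/\delta=(1-a)A+aB$, and (11) reads

$$[(1-a)A+aB]\,u_L=A\bar m^2.\tag{15}$$

Start both walks at $z$. Let $\kappa\le\hat\tau$ be the first time that $m(X_n)$ or $m(Y_n)$ falls below $m(z)/2$, and let $J=\kappa\wedge\sigma\wedge L^2$. If $J=\kappa$, regularity forces $\|X_J-z\|+\|Y_J-z\|\ge c\bar m(z)$. By Wald's identity and $J\le L^2$, the mean square of the left side is at most $CE[J]/L^2$. Hence

$$\frac c{g_L}\le\Pr(\sigma>L^2)\le\Pr(J=L^2)+\Pr(J=\kappa)\le\frac{C\,E[J]}{L^2\bar m(z)^2}.$$

By (13), $(1-T)m^2\ge mE[J]/2$, and so $A\bar m^2\ge c\bar m^3$. Jensen's inequality gives $B\bar m^4\le4\bar m^3$ and $A\bar m^4\le2\bar m^2A\bar m^2$. Both are thus at most $CA\bar m^2$. Comparing with (15), and recalling (14), we obtain

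$$c\,\bar m^4\le u_L\le C\,\bar m.\tag{16}$$

### C. Coarse-grained equation

We now take the limit of (15). First observe that

$$\Pr(\sigma>L^2)\le\Pr(\sigma\ge\tau)+\Pr(\sigma\wedge\tau>L^2)\le(1-T)(1+\bar m),$$

where the last step uses Markov's inequality and (13). So $A(1+\bar m)\ge c$. Also $B(1+\bar m)\ge1$. In the supremum norm, therefore,

$$\big\|[(1-a)A+aB]^{-1}\big\|_\infty\le C.\tag{17}$$

Applied to $Hr=\theta\mu$, with (8), this gives $|r|\le CaL^4$. Equivalently, in every dimension,

$$|(1-a)u_L-\bar m^2|\le Ca.\tag{18}$$

This settles the case $a\to0$.

For $d\ge2$ we can treat every value of $a$, because $A$ becomes the identity:

$$\|A\varphi-\varphi\|_\infty\to0\quad\text{uniformly over regular }\varphi.\tag{19}$$

To prove (19), write $(1-T)\varphi(z)=E[\varphi(z)-\varphi(X_\sigma)\mathbf 1_{\sigma<\hat\tau}]$. Fix $\varepsilon\in(0,1)$ and split the average into three parts.

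1. Suppose $\sigma\le\varepsilon L^2$. Since $\varphi$ vanishes at exit points, the integrand is bounded by $C\max_{n\le\sigma}(\|X_n-z\|+\|Y_n-z\|)$. Davis's inequality [18] bounds the mean maximum of a martingale by a constant times the mean square root of its quadratic variation. With (5), this part is at most $CL^{-1}E\sqrt{\sigma\wedge\varepsilon L^2}\le C\sqrt\varepsilon/g_L$ for large $L$.
2. The event $\varepsilon L^2<\sigma\le L^2/\varepsilon$ has probability $o(1/g_L)$, by (5).
3. Suppose $\sigma>L^2/\varepsilon$. The first term contributes $[\varphi(z)+o(1)]/g_L$. By (12), the second is at most $C\Pr(\sigma\wedge\tau>L^2/\varepsilon)\le C\varepsilon/g_L$.

Letting $L\to\infty$ and then $\varepsilon\to0$ proves (19).

Define $v$ by $[(1-a)+aB]v=\bar m^2$. Comparison with $\bar m$ gives $0\le v\le C\bar m$. Where $z$ and $z+k$ both lie in $\mathcal D$, the difference $v(z+k)-v(z)$ solves the same equation with a source $O(\|k\|)$. Elsewhere it is itself $O(\|k\|)$. Comparison with $C\|k\|(1+\bar m)$ shows that $v$ is regular. Finally,

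$$[(1-a)A+aB](u_L-v)=(A-1)\bar m^2-(1-a)(A-1)v,$$

so (17) and (19) give $\|u_L-v\|_\infty\to0$.

Both $\bar m=E\tau/L^2$ and

$$v=\frac1{1-a+aL^2}\,E\sum_{n<\tau}\Big(\frac{aL^2}{1-a+aL^2}\Big)^n\bar m^2(X_n)$$

are averages over a single walk. The exit time from a convex set is an almost surely continuous functional of Brownian motion, and $\tau/L^2$ has a uniform exponential tail by (7). Donsker's theorem therefore applies along every sequence for which $(t/L^2,x/L)$ converges in $[0,\infty]\times\bar\Omega$. For $a\to a_0>0$ it gives the Feynman–Kac solutions of

$$\big(\partial_s-\tfrac12\nabla^2\big)M=1,\qquad(1-a_0)\,u+a_0\big(\partial_s-\tfrac12\nabla^2\big)u=M^2,\tag{20}$$

with zero data at $s=0$ and on $\partial\Omega$. For $a_0=0$ we have $u=M^2$, and we use (18) instead.

In summary, if $a\to a_0$, and either $d\ge2$ or $a_0=0$, then uniformly on $\mathcal D$

$$\bar m(t,x)=M(t/L^2,x/L)+o(1),\qquad u_L(t,x)=u(t/L^2,x/L)+o(1).\tag{21}$$

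The first of these limits needs no condition on $a$ or $d$.

### D. Fluctuations of the load

Let $f_0(x)=f(x/L)$ and $f_{n+1}(x)=N^{-1}\sum_if_n(x+e_i)$ for $x\in\Lambda$, with $f_n=0$ elsewhere. Iteration of (2) gives

$$|\Lambda|\,(W_f-\langle W_f\rangle)=\sum_{n<t}\sum_xw_{t-n-1}(x)\sum_i\Big[q_{t-n-1,i}(x)-\frac1N\Big]f_n(x+e_i).$$

The terms with different $(n,x)$ are uncorrelated. By (3),

$$\Delta W_f^2=\frac{\theta L^4}{\delta|\Lambda|}\cdot\frac1{|\Lambda|}\sum_{n<t}\sum_{x\in\Lambda}u_L(t-n-1,x)\,\gamma_n(x),\tag{22}$$

where $\gamma_n(x)=N^{-1}\sum_if_n(x+e_i)^2-f_{n+1}(x)^2\ge0$.

Let $\gamma^L$ be the measure with mass $\gamma_n(x)/|\Lambda|$ at $(n/L^2,x/L)$. Since $\sum_x\gamma_n\le\sum_x(f_n^2-f_{n+1}^2)$, its total mass is at most one, and its mass beyond time $s'$ is at most $Ce^{-cs'}$.

By Donsker's theorem, $f_n$ converges to the solution $F$ of $\partial_sF=\frac12\nabla^2F$ with $F(0,\cdot)=f$ and $F=0$ on the wall. For smooth $\chi$ with compact support in $[0,\infty)\times\Omega$, summation by parts gives

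$$|\Omega|\int\chi\,d\gamma^L\to\int\chi(0,\cdot)f^2+\iint F^2\big(\partial_s+\tfrac12\nabla^2\big)\chi=\iint\chi\,|\nabla F|^2.$$

The mass bounds extend this limit to bounded continuous $\chi$ that vanish on the wall.

We insert (16) and (21) into (22). For the lower bound, note that the sum with $\bar m^4$ in place of $u_L$ increases with $t$ and does not depend on the fractions. Its limit is positive, because $M>0$ inside the silo and $F$ is nonconstant at small positive times. We have proved the following.

**Result 1.** *Fix $f$ and $s_0>0$. For large $L$, uniformly in $t\ge s_0L^2$ and in the distribution of fractions,*

$$\Delta W_f^2\asymp\theta L^{4-d}/\delta.\tag{23}$$

*Suppose also that $t/L^2\to s\in(0,\infty]$ and $a\to a_0$, with $d\ge2$ or $a_0=0$. Then, with $u$ given by (20),*

$$\frac{\delta|\Lambda|}{\theta L^4}\,\Delta W_f^2\ \to\ \Psi_f(a_0,s)=\frac1{|\Omega|}\int_0^sds'\int_\Omega u(s-s',x)\,|\nabla F(s',x)|^2\,dx.\tag{24}$$

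### E. Sum of the covariances

To go beyond the variance we need the estimate

$$\sum_y|K_t(x,y)|\le b\,m(t,x),\qquad b=CL^2/\delta,\tag{25}$$

at every point of $\mathcal D$. The term $y=x$ is covered by (14). We bound the remaining sum in two ways.

The first bound is useful away from the critical point. Let $\theta<1$ and $\tilde r=\theta H^{-1}|\mu|$, so that $\tilde r\ge|r|$. Define $\tilde R\ge0$ to be $\tilde r$ on the diagonal and $E[\tilde r(X_\sigma);\sigma<\hat\tau]$ off it. Then

$$\tilde R=(P\otimes P)\tilde R+\operatorname{diag}[(1-T)\tilde r].$$

Summing over $y\in\Lambda$, we find that the row sum $\Sigma$ of $\tilde R$ satisfies

$$(1-P)\Sigma\le(1-T)\tilde r=\frac\theta{1-\theta}\big[|\mu|-(1-P)\tilde r\big].$$

We apply $(1-P)^{-1}$ and use (8) and (10), obtaining

$$\sum_{y\ne x}|K_t(x,y)|\le\Sigma\le\frac{CL^2}{1-\theta}\,m.\tag{26}$$

The second bound holds for all $\theta$. By (14), $|r|\le CL^2m$. So (10) reduces the problem to bounding

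$$I=\sum_{y\in\Lambda\setminus\{x\}}E_{(t,x),(t,y)}[m(X_\sigma);\,\sigma<\tau].$$

For $d=1$ there are $O(L)$ terms, each at most $m(t,x)$ by optional stopping. Hence $I\le CL^2m/g_L$.

For $d\ge2$, realize the walks $Y$ from all sites $y$ as translates of one walk. A meeting at time $n$ then determines $y$ as the position of a difference walk. Divide time into blocks $jL\le n<(j+1)L$.

The block $j=0$ contributes at most $\sum_{n<L}E[m(X_n);n<\tau]\le Lm$. A block $j\ge1$ contributes only if $\tau>jL$. The number of possible $y$ is then at most the number of sites that the difference walk visits during the block. This number is independent of the past, and by (5) its mean is $\sum_{n<L}\Pr_{z,z}(\sigma>n)\le CL/g_L$. Since $\sum_{j\ge1}\Pr(\tau>jL)\le m/L$,

$$I\le Lm+CL^2\cdot\frac L{g_L}\cdot\frac mL\le\frac{CL^2}{g_L}\,m.$$

In every dimension, therefore,

$$\sum_{y\ne x}|K_t(x,y)|\le\frac{CL^4}{g_L}\,m.\tag{27}$$

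Because $\min\{(1-\theta)^{-1},L^2/g_L\}\le2/\delta$, (26) and (27) imply (25).

### F. Distribution of the load

Let $Z=|\Lambda|W_f(t)$. Define the dual process by $h_t=f_0$ and

$$h_k(x)=\sum_iq_{k,i}(x)\,h_{k+1}(x+e_i),\qquad x\in\Lambda,$$

with $h_k=0$ off $\Lambda$. Then $|h_k|\le1$, and (2) gives

$$Z=\sum_{k<j\le t}\sum_xh_j(x)+\sum_xw_k(x)h_k(x).\tag{28}$$

Here $w_k$ is independent of the fractions in layers $k,\dots,t-1$.

We reveal the fractions one grain at a time, from layer $t-1$ up to layer $0$. Suppose that we are partway through layer $k$, and let $\langle\cdot\rangle_n$ denote the current conditional average. Put $h=\langle h_k\rangle_n$ and $\xi=h_k-h$. The variables $\xi(x)$ are conditionally independent, and they vanish at revealed sites. By (28), the conditional variance of $Z$ is

$$\sum_{x,y}K_k(x,y)h(x)h(y)+\sum_xm_2(k,x)\langle\xi(x)^2\rangle_n.$$

Revealing the site $x$ changes $h$ to $h'=h+\xi(x)\mathbf 1_x$. The conditional mean of $Z$ changes by $m\xi$, evaluated at this site. The conditional variance changes by

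$$-m^2\langle\xi^2\rangle_n+\omega-\langle\omega\rangle_n,\qquad\omega=\xi(x)\sum_yK_k(x,y)[h(y)+h'(y)].$$

By (7) and (25), $|m\xi|\le Cb$ and $|\omega|\le2b|m\xi|$. Thus the random part of the change in the variance is controlled by the change in the mean.

Now let $t\ge s_0L^2$ and normalize:

$$S=\frac{W_f-\langle W_f\rangle}{\Delta W_f},\qquad\beta=(\theta\delta L^d)^{-1/2}.\tag{29}$$

By (23), the ratio of $b$ to the standard deviation of $Z$ is of order $\beta$. Let $S_n$ and $V_n$ be the conditional mean and variance of $S$ after $n$ grains. The pair $(S_n,V_n)$ starts at $(0,1)$ and ends at $(S,0)$. Write $D_n=S_{n+1}-S_n$ and $Q_n=\langle D_n^2\rangle_n$. We have shown that, with $\beta_1=C\beta$,

$$\begin{gathered}V_{n+1}-V_n=-Q_n+\nu_n,\qquad\langle\nu_n\rangle_n=0,\\|D_n|\le\beta_1,\qquad|\nu_n|\le2\beta_1^2,\qquad\langle\nu_n^2\rangle_n\le\beta_1^2Q_n.\end{gathered}\tag{30}$$

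We first estimate the generating function. For $0\le\alpha\le2$ and $|\lambda|\beta_1\le1$, the variable $\lambda D_n+\alpha\lambda^2\nu_n/2$ has conditional mean zero and modulus at most $3|\lambda|\beta_1$. Its conditional variance is $\lambda^2Q_n[1+O(|\lambda|\beta_1)]$. Consequently

$$\ln\big\langle e^{\lambda D_n+\alpha\lambda^2\nu_n/2}\big\rangle_n=\tfrac12\lambda^2Q_n[1+O(|\lambda|\beta_1)].$$

For small $|\lambda|\beta_1$, the process $\exp(\lambda S_n+\alpha\lambda^2V_n/2)$ is therefore a supermartingale when $\alpha=1+C|\lambda|\beta_1$ and a submartingale when $\alpha=1-C|\lambda|\beta_1$. Comparing initial and final values gives (33) below.

For the distribution function we adapt the smoothing method of Bolthausen [16]. Let $\Phi$ be the standard normal distribution function, and let $\Delta_*=\sup_y|\Pr(S\le y)-\Phi(y)|$. His Lemma 1 implies that, for an independent standard normal variable $\mathcal N$,

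$$\Delta_*\le2\sup_y|\Pr(S+\varepsilon\mathcal N\le y)-\Phi(y)|+C\varepsilon.\tag{31}$$

Take $\varepsilon=C_0\beta_1$, with an absolute constant $C_0\ge3$ to be chosen. We may assume $\varepsilon\le1/2$, since otherwise the bound we seek is trivial. Put $\tilde V_n=V_n+\varepsilon^2$ and $U(x,V)=\Phi[(y-x)/\sqrt V]$.

Expand $U(S_{n+1},\tilde V_{n+1})$ around $(S_n,\tilde V_n)$, to second order in the first argument and first order in the second. The conditional mean of the expansion terms vanishes, because $\partial_VU=\frac12\partial_x^2U$. The remainder involves $\partial_x^3U$, $\partial_x\partial_VU$ and $\partial_V^2U$, and these obey

$$|\partial_x^i\partial_V^jU|\le CV^{-i/2-j}e^{-2|y-x|/\sqrt V}.$$

In one step $S_n$ moves by at most $\tilde V_n^{1/2}$ and $\tilde V_n$ by at most $\tilde V_n/3$. Using (30) and summing over $n$, we get

$$\Big|\Pr(S+\varepsilon\mathcal N\le y)-\Phi\Big(\frac y{\sqrt{1+\varepsilon^2}}\Big)\Big|\le C\beta_1\Big\langle\sum_n\frac{Q_n}{\tilde V_n^{3/2}}\,e^{-|y-S_n|/\tilde V_n^{1/2}}\Big\rangle.\tag{32}$$

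The terms with $\tilde V_n\ge1$ contribute at most $\langle\sum_nQ_n\rangle=1$ to the average. We group the others by

$$\rho\le\tilde V_n^{1/2}<2\rho,\qquad(k-1)\rho\le|y-S_n|<k\rho,$$

where $\rho\in\{\varepsilon,2\varepsilon,4\varepsilon,\dots\}$, $\rho<1$ and $k\ge1$.

Let $p$ be the probability that a given group is nonempty. Its first index is a stopping time at which $V_n\le4\rho^2$, so the sum of $Q_n$ over the group has mean at most $4\rho^2p$. Chebyshev's inequality at the same stopping time gives

$$\tfrac34\,p\le\Pr\big(|S-y|<(k+4)\rho\big)\le(k+4)\rho+2\Delta_*.$$

In (32) the group carries a factor at most $\rho^{-3}e^{-(k-1)/2}$. Summing over $k$ and $\rho$, we bound the right side of (32) by

$$C\beta_1\Big[1+\sum_\rho(1+\Delta_*/\rho)\Big]\le C\beta_1\ln(1/\beta_1)+C\Delta_*/C_0,$$

with $C$ independent of $C_0$. Replacing $\Phi(y/\sqrt{1+\varepsilon^2})$ by $\Phi(y)$ costs $O(\varepsilon^2)$. For large $C_0$, the term in $\Delta_*$ is absorbed by the left side of (31). This completes the proof of the second result.

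**Result 2.** *Fix $f$ and $s_0>0$, and define $S$ and $\beta$ by (29). For large $L$, uniformly in $t\ge s_0L^2$ and in the distribution of fractions,*

$$\Big|\ln\langle e^{\lambda S}\rangle-\frac{\lambda^2}2\Big|\le C\beta|\lambda|^3\qquad\text{for real }|\lambda|\le c/\beta,\tag{33}$$

$$\sup_y|\Pr(S\le y)-\Phi(y)|\le C\beta\ln(2+1/\beta).\tag{34}$$

Adding layers at the top of the silo can only increase the weights. By monotone convergence, both results therefore also hold in the stationary state, where $t\to\infty$ at fixed $L$.

## III. SPECIAL CASES AND DISCUSSION

Result 1 gives the following orders of magnitude.

| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| $\Delta W$ for fixed $0<\theta<1$ | $L^{3/2}$ | $L$ | $L^{2-d/2}$ |
| $\Delta W$ for $\theta=1$ | $L^2$ | $L^2/\sqrt{\ln L}$ | $L^{3-d/2}$ |
| $1-\theta$ at the crossover | $L^{-1}$ | $L^{-2}\ln L$ | $L^{-2}$ |

The first row proves the exponent proposed in [5], and the other rows show where it fails. In the physical case $d=2$, relative fluctuations decay as $1/L$ away from the critical point but only as $1/\sqrt{\ln L}$ at it.

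The amplitude can be evaluated for the system simulated in [5]. Take $\Omega=(0,1)$, steps $\pm1$, $f=1$, fixed $\theta<1$ and $s=\infty$. Then $u=x^2(1-x)^2$, whose Fourier coefficients are $c_0=1/30$ and $c_n=-3/(2\pi^4n^4)$. Also $\partial_xF=2\sum_je^{i\pi jx-\pi^2j^2s'/2}$, summed over all odd integers $j$. Equation (24) becomes

$$\Psi=\frac4{\pi^2}\sum_{\substack{n,l\in\mathbb Z\\n+l\text{ odd}}}\frac{c_n}{n^2+l^2}=\frac1{30}-\frac6{\pi^5}\sum_{n\ge1}\frac{b_n}{n^5}\approx0.01123,\tag{35}$$

where $b_n=\coth(\pi n/2)$ for odd $n$ and $b_n=\tanh(\pi n/2)$ for even $n$. Thus $\Delta W^2/L^3\to\Psi\theta/(1-\theta)$. For uniform fractions the limit is about $0.00562$.

We turn to the distribution of $W$, with $\theta$ bounded away from zero. Since $\langle W\rangle\asymp L^2$, we have $\beta\asymp\Delta W/\langle W\rangle$. If this ratio tends to zero, (34) gives a Gaussian limit. Conversely, $W\ge0$ implies $S\ge-\langle W\rangle/\Delta W$, so $S$ can tend to a standard normal variable only if the ratio tends to zero. The load is thus asymptotically Gaussian exactly when it is self-averaging. By (29), this always holds for $d\ge2$, including the critical point. For $d=1$ it holds exactly when $(1-\theta)L\to\infty$.

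The tails follow from (33) and the Gärtner–Ellis theorem:

$$\ln\Pr(\pm S>y)\sim-y^2/2\qquad\text{for }1\ll y\ll1/\beta.$$

This range covers all deviations that are large compared with $\Delta W$ and small compared with $\langle W\rangle$.

The results also identify the coarse-grained noise, whose form for $d=2$ was left open in [5]. Assume the hypotheses of (24) and $\beta\to0$. Applying both results to linear combinations of test functions shows that the variables $(\delta|\Lambda||\Omega|/\theta L^4)^{1/2}(W_f-\langle W_f\rangle)$ converge jointly to Gaussian variables of variance $|\Omega|\Psi_f$. This is the law of $\int f\phi(s,\cdot)$ for the mild solution of

$$\partial_s\phi=\tfrac12\nabla^2\phi+\nabla\cdot(\sqrt u\,\vec\eta\,),\tag{36}$$

with zero initial and boundary data, where $\vec\eta$ is a vector space-time white noise.

The noise is conservative, as in [3]. Contrary to the assumption in [5], it is uncorrelated in depth. Away from the critical point its amplitude is proportional to the average weight, of order $L^2$, and averaging over a layer supplies a factor $L^{-d/2}$. This is the origin of the exponent $(4-d)/2$. Near the critical point the amplitude is no longer a local function of the average weight, and it must be found from (20).

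That exponent belongs to the layer average in the presence of walls. For periodic boundaries, $W=t+1$ does not fluctuate. For a single grain in the bulk of the silo and fixed $\theta<1$, (18) gives a variance asymptotic to $\theta m^2/(1-\theta)$, which is of order $L^4$ in every dimension. For $\theta=1/3$ and $d=1$ this agrees with the value $m^2/2$ proved in [6].

In the remaining window, $d=1$ and $1-\theta=O(1/L)$, we have shown that $\Delta W\asymp\langle W\rangle$ and that the Gaussian limit fails. This is the regime of the sticky flows [13,14]. We have not computed the amplitude there.

## IV. SUMMARY AND CONCLUSIONS

We have derived the fluctuations of the load in a $q$-model silo directly from the discrete model. Equation (1) gives their size in every dimension and for every exchangeable distribution of fractions. It contains the exponent $(4-d)/2$ as its noncritical case and gives larger fluctuations near the critical point.

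Outside the one-dimensional critical window, the exact amplitude follows from the linear equations (20) and the integral (24). It depends on the fractions only through their variance. For disorder bounded away from zero, the load is then asymptotically Gaussian, with the error bound (34), and its fluctuation field has the law given by (36). Inside the window the fluctuations are as large as the mean and are not Gaussian.
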